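# Steering the variable-coefficient Kadomtsev–Petviashvili equation to multiple rogue waves of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known multiple rogue waves of the (2+1)-dimensional variable-coefficient Kadomtsev–Petviashvili equation require proportional coefficients, and their order and shape never change. We drop this restriction and show that suitable coefficients carry any smooth localized wave of finite energy, in any given time, arbitrarily close to any wave with the same two momenta. Mirror symmetry is the only other obstruction. Hence one solution can pass near multiple rogue waves of any prescribed sequence of orders. Moreover, every exact multiple rogue wave can be continued into the past and the future so as to approach any compatible waves.

**Keywords:** variable-coefficient Kadomtsev–Petviashvili equation, rogue wave, averaging, approximate controllability.

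**Mathematics Subject Classification:** 35Q53 · 35C08 · 93B05

## 1 Introduction

The subject of this paper is the (2+1)-dimensional variable-coefficient Kadomtsev–Petviashvili (vcKP) equation [1, 2]

$$\alpha(t)u_x^2+\alpha(t)uu_{xx}+\beta(t)u_{xxxx}-\gamma(t)u_{yy}+u_{xt}=0. \tag{1}$$

Here $u(x,y,t)$ is the amplitude of a long wave. The coefficients of nonlinearity, dispersion and diffraction are smooth real functions, which may vanish or change sign.

Liu, Zhu and He [1] adapted the polynomial ansatz of [3, 4] to Eq. (1) and obtained 1-, 3- and 6-rogue waves when $\alpha$ and $\gamma$ are constant multiples of $\beta$. Their profiles solve the Boussinesq equation. For that equation, higher-order rational solutions go back to [5], and Yang and Yang [6] gave determinant formulas for every order. Liu, Wei and Yang [7] proved that all algebraically decaying real solutions are rational. With proportional coefficients these waves are only translated. The results therefore do not say whether varying coefficients can create a multiple rogue wave from a given wave, or change its order. We show that they can do both, at every order, by finding the obstructions to reaching one wave from another (Theorem 1).

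This is a controllability result. Earlier ones use forces for the KP equation [8], or space-dependent potentials for KdV and Schrödinger equations [9–12]. Here the only controls are the three functions of time in Eq. (1), and we know of no earlier result of this kind for it. Four ideas are borrowed: averaging as in dispersion management [13], the interaction of long and short waves [14], the nonsmooth approach to the Chow–Rashevskii theorem [15], and the recovery of a function from its triple correlation [16].

Section 2 states the main theorem and develops the steering approach. Section 3 treats waves with a mirror symmetry, and Section 4 waves without one. Section 5 gives the multiple rogue wave solutions, and Section 6 concludes.

## 2 Variable-coefficient steering approach

For real functions we write $f=\int e^{i(\xi x+\eta y)}\hat f(k)\,dk$, with $k=(\xi,\eta)$, slope $\sigma=\eta/\xi$ and $\|f\|^2=\int|\hat f|^2dk$. Fix any integer $d\ge3$ and define Hilbert spaces $E$ and $Y$ by

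$$\|f\|_E^2=\int(1+\xi^{2d}+\sigma^2)|\hat f|^2dk,\qquad \|f\|_Y^2=\int W|\hat f|^2dk,$$

where $W=1+\xi^{2d}+\sigma^2+|k|^{-1}$. The norm of $E$ dominates the KP-I energy norm. It also dominates the maximum norm, since the reciprocal of its weight is integrable.

Solutions are understood to be continuous in time with values in $\mathcal D=Y\cap H^\infty$. By Sobolev's inequality, $\mathcal D$ contains every $f\in H^\infty\cap L^{4/3}$ with $\partial_x^{-1}f_y\in L^2$. The two momenta are

$$M(f)=\int|\hat f|^2dk,\qquad P(f)=\int\sigma|\hat f|^2dk .$$

We say that $f$ has a *mirror symmetry* if $f(x,y)=g(x+cy,y-y_0)$ with $g$ even in its second variable. In that case $P(f)=cM(f)$.

Let $\mathcal R_T(u_0)$ be the set of values $u(T)$ of solutions of Eq. (1) with $u(0)=u_0$, as $\alpha,\beta,\gamma$ range over $C_c^\infty(0,T)$.

**Theorem 1.** *Let $0\ne u_0\in\mathcal D$ and $T>0$.*

*(a) If $u_0$ has no mirror symmetry, the closure of $\mathcal R_T(u_0)$ in $E$ is*
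$$\{f\in E:\ M(f)=M(u_0),\ P(f)=P(u_0)\}.$$

*(b) If $u_0$ has a mirror symmetry, so does every element of $\mathcal R_T(u_0)$. The closure contains every $f\in E$ with the same symmetry as $u_0$ and with $M(f)=M(u_0)$. If $u_0$ is even in $y$, it contains nothing else.*

The approach has four steps.

### Step 1. Averaging the coefficients

Let $U(a,b)$ be the Fourier multiplier $e^{i(a\xi^3+b\eta^2/\xi)}$. With $a=\int_0^t\beta$, $b=\int_0^t\gamma$ and $u=U(a,b)w$, Eq. (1) becomes

$$w_t=-\tfrac12\alpha\,B_{a,b}(w),\qquad B_{a,b}(w)=U(a,b)^{-1}\partial_x\big(U(a,b)w\big)^2. \tag{2}$$

A *triad* is a triple $\mathbf k=(k_1,k_2,k_3)$ with sum zero. Triads carry the measure $dk_1dk_2$, and we write $\hat w_j=\hat w(k_j)$ and $\xi_*=\max|\xi_j|$. Define $\Omega=(\Omega_1,\Omega_2)$ by

$$\Omega_1=\sum\xi_j^3=3\xi_1\xi_2\xi_3,\qquad \Omega_2=\sum\frac{\eta_j^2}{\xi_j}=-\frac{(\xi_1\eta_2-\xi_2\eta_1)^2}{\xi_1\xi_2\xi_3}. \tag{3}$$

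For a function $\chi$ with $\chi(-\Omega)=\overline{\chi(\Omega)}$, set

$$\widehat{X_\chi(w)}(k)=i\xi\int\chi\big(\Omega(k_1,k-k_1,-k)\big)\hat w(k_1)\hat w(k-k_1)\,dk_1. \tag{4}$$

Then $B_{a,b}=X_\chi$ for $\chi=e^{i(a\Omega_1+b\Omega_2)}$. If $w_t=X_\chi(w)$ and $h$ is a real even weight, symmetrization gives

$$\frac{d}{dt}\int h|\hat w|^2dk=\frac23\,\mathrm{Im}\int\Big(\sum\xi_jh(k_j)\Big)\chi(\Omega)\hat w_1\hat w_2\hat w_3. \tag{5}$$

Taking $h=1$ and $h=\sigma$ shows that $M$ and $P$ are conserved.

Each $X_\chi$ commutes with translations, with shears $(x,y)\mapsto(x+cy,y)$ and with $y\mapsto-y$. Solutions of (2) are unique by the usual $L^2$ estimate, so (2) preserves each mirror symmetry. The operator $U(a,b)$ only moves its axis $y_0$, and does not move it when $c=0$. This proves that the restrictions in Theorem 1 are necessary.

Let $\mathcal K$ be the set of $\chi\in C_c^\infty(\{\Omega_1\ne0\})$ with $\chi(-\Omega)=\overline{\chi(\Omega)}$.

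**Lemma 1.** *Let $\chi\in\mathcal K$ and $0<\delta\le1$. On the set $D_\delta=\{\Omega/\delta\in\operatorname{supp}\chi\}$ we have $\min|\xi_j|\lesssim\delta^{1/3}\lesssim\xi_*$, and*

$$\int_{D_\delta}\xi_*^{3/2}|\hat f_1\hat g_2\hat h_3|\lesssim\delta\,\|f\|\|g\|\|h\|. \tag{6}$$

*Proof.* The first claim follows from $|\Omega_1|\sim\delta$. For (6) we may assume that $|\xi_3|$ is smallest, so that $|\xi_1|\sim|\xi_2|\sim\xi_*$. By (3), $|\xi_3|\lesssim\delta/\xi_1^2$ and $|\xi_1\eta_3-\xi_3\eta_1|\lesssim\delta$. For fixed $k_1$, this confines $k_3$ to a set of area $O(\delta^2|\xi_1|^{-3})$. Apply Cauchy–Schwarz to the factors $\xi_*^{3/2}\hat f_1$ and $\hat g_2\hat h_3$. ∎

In (4) we have $\xi\sigma=\xi_1\sigma_1+\xi_2\sigma_2$ and $|\xi||k|^{-1/2}\le\xi_*^{1/2}$. So for $\chi\in\mathcal K$, Lemma 1 with $\delta=1$ shows that $X_\chi$ is a bounded quadratic map on each of the spaces $L^2$, $E$, $Y$, $H^s$ ($s\ge0$). In each, its norm is at most $C\|w\|$ times that of $w$, and the estimates hold with absolute values inside the integrals.

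Since $\|w\|$ is conserved, $X_\chi$ has a global continuous flow $\Phi_\chi^t=\Phi^1_{t\chi}$ on all these spaces. Let $G$ be the group generated by these flows, and let $\mathcal C(w)$ be the closure of $Gw$ in $E$. By continuity, $w'\in\mathcal C(w)$ implies $\mathcal C(w')\subset\mathcal C(w)$.

**Lemma 2.** *For $u_0\in\mathcal D$, the closure of $\mathcal R_T(u_0)$ in $E$ contains $\mathcal C(u_0)$.*

*Proof.* Each point of $Gu_0$ is the endpoint of a solution of $\bar w_t=X_{\chi(t)}(\bar w)$ on $[0,T]$, with $\bar w(0)=u_0$ and $\chi(t)\in\mathcal K$ piecewise constant. Fourier inversion gives
$$X_{\chi(t)}=\iint g_t(a,b)B_{a,b}\,da\,db$$
with real Schwartz functions $g_t$.

Divide $[0,T]$ into intervals $I$ of length at most $1/n$ on which $g_t$ is constant in $t$. Approximate $g_t\,da\,db$ by finite sums $\sum c_i\delta_{(a_i,b_i)}$ with $\sum|c_i|\le\|g_t\|_{L^1}$, which converge against bounded continuous functions as $n\to\infty$. Inside $I$, do the following for each $i$ in turn:

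1. Move $(a,b)$ from $0$ to $(a_i,b_i)$, with $\alpha=0$.
2. Apply a smooth pulse $\alpha$ of one sign with $-\frac12\int\alpha=c_i|I|$, keeping $\beta=\gamma=0$.
3. Return $(a,b)$ to $0$, with $\alpha=0$.

These coefficients can be taken in $C_c^\infty(0,T)$. They satisfy $\int|\alpha|\le C$ and $u(T)=w(T)$.

The map $(t,a,b)\mapsto B_{a,b}(\bar w(t))$ is bounded and continuous into $H^s\cap E$ for every $s$. Convergence of Riemann sums therefore gives
$$r_n(t)=\int_0^t\big[-\tfrac12\alpha B_{a,b}(\bar w)-X_\chi(\bar w)\big]dt'\to0$$
in these spaces, uniformly in $t$. Put $\tilde w=\bar w+r_n$, so that $\tilde w_t=-\frac12\alpha B_{a,b}(\bar w)$.

During a pulse, (2) is the inviscid Burgers equation conjugated by a fixed unitary operator of $H^s$. The standard local theory and energy estimate [17] give, for $e=w-\tilde w$ and integers $s\ge d$,
$$\frac{d}{dt}\|e\|_{H^s}\le C|\alpha|\big(\|e\|_{H^s}+\|e\|_{H^s}^2+\|r_n\|_{H^{s+1}}\big),\qquad e(0)=0 .$$
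By Gronwall's inequality, for large $n$ the solution exists on $[0,T]$, stays in $H^\infty$, and $e\to0$ in $H^s$. By (2) it stays in $Y$ as well. Finally,
$$(\partial_x^{-1}e_y)_t=-\tfrac12\alpha\,U^{-1}\partial_y\big[(Uw)^2-(U\bar w)^2\big],$$
so $\partial_x^{-1}e_y\to0$ in $L^2$. Hence $u(T)\to\bar w(T)$ in $E$. ∎

### Step 2. Shifting phases with a long wave

We next create a very long wave of negligible norm and use it to shift the phases of the main wave.

For $\kappa=(p,r)$, say that a family $w_\delta$ has the *limit* $(w,\ell)$ as $\delta\to0$ if $w_\delta\to w$ in $E$ and $\delta^{1/2}\hat w_\delta(\delta\kappa)\to\ell(\kappa)$ in $L^2_{\rm loc}(\{p\ne0\})$. For $\chi\in\mathcal K$ put $\chi_\delta=\delta^{-3/2}\chi(\cdot/\delta)\in\mathcal K$. With $\Omega^0(\kappa,k)=\big(3p\xi^2,\,-(r-p\sigma)^2/p\big)$, define

$$\ell_\chi[w](\kappa)=ip\int\chi(\Omega^0)|\hat w(k)|^2dk,\qquad \theta_\chi[\ell](k)=2\xi\int\overline{\chi(\Omega^0)}\,\ell(\kappa)\,d\kappa. \tag{7}$$

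Since $\ell(-\kappa)=\overline{\ell(\kappa)}$, the function $\theta_\chi[\ell]$ is real and odd. For such a function $m$, we write $e^{im}$ for the corresponding Fourier multiplier.

**Lemma 3.** *Let $w_\delta$ have the limit $(w,\ell)$. Then $\Phi_\chi^1w_\delta$ has the limit $(\Phi_\chi^1w,\ell)$, and $\Phi^1_{\chi_\delta}w_\delta$ has the limit*
$$\big(e^{im}w,\ \ell+\ell_\chi[w]\big),\qquad m=\theta_\chi\big[\ell+\tfrac12\ell_\chi[w]\big].$$

*Proof.* Along $\Phi^t_\chi$, (4) gives $|\partial_t\,\delta^{1/2}\hat w_\delta(\delta\kappa)|\lesssim\delta^{3/2}|p|$. This proves the first claim.

Now let $w_\delta(t)=\Phi^t_{\chi_\delta}w_\delta$ and $\ell_\delta(t,\kappa)=\delta^{1/2}\hat w_\delta(t,\delta\kappa)$. By (4),

$$\partial_t\ell_\delta(\kappa)=ip\int\chi\big(\delta^{-1}\Omega(k,\delta\kappa-k,-\delta\kappa)\big)\hat w_\delta(k)\overline{\hat w_\delta(k-\delta\kappa)}\,dk. \tag{8}$$

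The argument of $\chi$ tends to $\Omega^0(\kappa,k)$. Also $|\partial_t\ell_\delta|\le C|p|$, so $\ell_\delta$ is bounded in $L^2_{\rm loc}(\{p\neq0\})$.

Let $k$ lie in a compact subset of $\{\xi\ne0\}$, and let $\delta$ be small. By (3), on the support of the integrand in (4) exactly one of $k_1$ and $k-k_1$ has the form $\delta\kappa$ with $\kappa$ in a fixed compact subset of $\{p\ne0\}$. Integrating over that subset,

$$\partial_t\hat w_\delta(k)=2i\xi\int\chi\big(-\Omega^0(\kappa,k)+O(\delta)\big)\,\ell_\delta(\kappa)\,\hat w_\delta(k-\delta\kappa)\,d\kappa. \tag{9}$$

The real functions $\theta_\delta=\theta_\chi[\ell_\delta(t)]$ are locally bounded and locally Lipschitz in $(t,k)$, uniformly in $\delta$. For $\varphi\in C_c^\infty(\{\xi\ne0\})$, (9) gives
$$\frac d{dt}\int\hat w_\delta\varphi=\int i\theta_\delta\hat w_\delta\varphi+O(\delta).$$
By Arzelà–Ascoli, along a subsequence $\theta_\delta\to\theta$ locally uniformly and $w_\delta(t)\to w(t)$ weakly in $L^2$ for every $t$. The limit satisfies $\partial_t\hat w=i\theta\hat w$.

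Thus $|\hat w(t)|=|\hat w|$. As $\|w_\delta(t)\|$ is conserved, the convergence is strong in $L^2$. Dominated convergence in (8) now gives $\ell_\delta(t)\to\ell+t\,\ell_\chi[w]$. This identifies $\theta$, so the whole family converges and $w(1)=e^{im}w$.

It remains to prove convergence in $E$. Take $h=1+\xi^{2d}+\sigma^2$ in (5). On triads, $\sum\xi_j^{2d+1}$ is divisible by $\xi_1\xi_2\xi_3$, and $\sum\xi_j\sigma_j^2=\Omega_2$. Hence $|\sum\xi_jh(k_j)|\lesssim\delta(1+\xi_*^{2d-2})$ on $D_\delta$. Put a factor $1+|\xi_j|^{d-1}$ on each of the two legs with the largest $|\xi_j|$, and use Lemma 1 with $\xi_*^{-3/2}\lesssim\delta^{-1/2}$. The powers of $\delta$ cancel, leaving
$$\Big|\frac d{dt}\|w_\delta\|_E^2\Big|\lesssim\Big(\int_{|\xi|\le C\delta^{1/3}}|\hat w_\delta|^2dk\Big)^{1/2}\|w_\delta\|_E^2 .$$
The first factor is bounded and tends to zero for each $t$. So $\|w_\delta(1)\|_E\to\|w\|_E=\|e^{im}w\|_E$, and the convergence is strong in $E$. ∎

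For the rest of this section fix $0\ne u_0\in Y$. Choose nonzero, nonnegative functions $\phi\in C_c^\infty(0,\infty)$ and $\psi\in C_c^\infty(\mathbb R)$, with $\psi$ even. Put
$$\chi_1=\phi(|\Omega_1|/3)\psi(\Omega_2),\qquad \ell_1=\ell_{\chi_1}[u_0],\qquad \mathcal M=\{\theta_\chi[\ell_1]:\chi\in\mathcal K\}.$$
Then $\mathcal M$ is a real vector space. Let $\Gamma$ be the group generated by $G$ and the multipliers $e^{im}$, $m\in\mathcal M$. It acts continuously on $Y$ and preserves $M$ and $P$.

**Lemma 4.** $\Gamma u_0\subset\mathcal C(u_0)$.

*Proof.* The constant family $u_0$ has the limit $(u_0,0)$, because
$$\delta^{-1}\int_{|k|\le\delta R}|\hat u_0|^2dk\le R\int_{|k|\le\delta R}|k|^{-1}|\hat u_0|^2dk\to0 .$$
Since $\chi_1$ is real and even, $\ell_1$ is odd and $\theta_{\chi_1}[\ell_1]=0$. Applying $\Phi^1_{(N\chi_1)_\delta}$ therefore produces the limit $(u_0,N\ell_1)$.

An element of $\Gamma$ is a finite product of factors $\Phi_\chi^1$ and $e^{i\theta_\chi[\ell_1]}$. Apply it next, with each multiplier replaced by $\Phi^1_{(\chi/N)_\delta}$. By Lemma 3 and the bound $|\ell_\chi[w]|\lesssim|p|\|w\|^2$, the long wave remains $N\ell_1+O(|p|/N)$. So each phase equals $\theta_\chi[\ell_1]+O(N^{-2})$, locally uniformly in $\{\xi\ne0\}$. Let $\delta\to0$ and then $N\to\infty$. ∎

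### Step 3. Separating the triads

Call $u_0$ *balanced* if, for some constant $c$,
$$\int f(|\xi|)(\sigma-c)|\hat u_0|^2dk=0\quad\text{for all bounded measurable }f .$$
Necessarily $c=P(u_0)/M(u_0)$. Write $k^*=(\xi,-\eta)$ and $V^*(\mathbf k)=V(k_1^*,k_2^*,k_3^*)$.

**Lemma 5.** *Let $V$ be a function of triads that is symmetric under permutations, satisfies $V(-\mathbf k)=\overline{V(\mathbf k)}$, and is integrable on each set $D_1$ of Lemma 1. Suppose that*
$$\int\chi(\Omega)e^{i\sum m(k_j)}V=0\qquad\text{for all }\chi\in\mathcal K,\ m\in\mathcal M .$$
*If $u_0$ is not balanced, then $V=0$ a.e. If $u_0$ is balanced and $P(u_0)=0$, then $V+V^*=0$ a.e.*

*Proof.* Define a positive measure $\lambda$ on $\{(p,\sigma'):p>0\}$ by

$$\int g\,d\lambda=\iiint g\big(p,\sigma+zp^{-1/2}\big)\phi(p\xi^2)\psi(z^2)|\hat u_0(k)|^2\,\frac{dp}{p}\,dz\,dk. \tag{10}$$

It is finite, and $\int\sigma'^2d\lambda\lesssim\|u_0\|_E^2$.

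For $p>0$ and $\sigma'=r/p$ we have $\ell_1\,dp\,dr=ip^{5/2}d\lambda$. Hence $\theta_\chi[\ell_1]=4\xi\int\mathrm{Im}\,\chi(\Omega^0)\,p^{5/2}d\lambda$. Since $p=\Omega^0_1/(3\xi^2)$, the space $\mathcal M$ consists of the functions

$$m(k)=\xi|\xi|^{-5}\int F\big(p\xi^2,\,p(\sigma-\sigma')^2\big)d\lambda,\qquad F\in C_c^\infty\big((0,\infty)\times\mathbb R;\mathbb R\big). \tag{11}$$

For real $\tau$ put $A_j(\tau)=\int p^{i\tau}\sigma'^jd\lambda$. By (10),
$$A_j(\tau)=C(\tau)\int|\xi|^{-2i\tau}\sigma^j|\hat u_0|^2dk\qquad(j=0,1),$$
where $C$ is entire and $C(0)>0$. In particular, $A_0\ne0$ near $\tau=0$.

Discard the null set of triads for which the $|\xi_j|$ are not distinct and nonzero, or two slopes coincide. Suppose that two remaining triads $\mathbf k,\tilde{\mathbf k}$ have the same $\Omega$ and the same sum $\sum m(k_j)$ for every $m\in\mathcal M$. By dominated convergence the sums also agree for $F(s_1,s_2)=s_1^{i\tau}$ and $F=s_1^{i\tau-1}s_2$. These choices give
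$$m=\xi|\xi|^{-5+2i\tau}A_0,\qquad m=\xi|\xi|^{-7+2i\tau}(\sigma^2A_0-2\sigma A_1+A_2).$$

Distinct exponentials in $\tau$ are linearly independent on every interval. The first family therefore gives $\tilde\xi_j=\xi_j$ after a permutation.

Next, $\Omega_2$ determines $(\sigma_1-\sigma_2)^2$, and $\sum\xi_j\sigma_j=0$. So for some $c$, either $\tilde\sigma_j=\sigma_j+c$ for all $j$, or $\tilde\sigma_j=c-\sigma_j$ for all $j$. With $e_j=\xi_j|\xi_j|^{-7+2i\tau}$, the second family gives

$$\sum_je_j(\tilde\sigma_j-\sigma_j)\big[(\tilde\sigma_j+\sigma_j)A_0-2A_1\big]=0. \tag{12}$$

*First case: $\tilde\sigma_j=\sigma_j+c$ with $c\ne0$.* Then $A_0\sum e_j(2\sigma_j+c)=2A_1\sum e_j$. For fixed $\xi_j$ this determines the vector $(2\sigma_j+c)_j$. The slopes thus lie on a single line in the plane $\sum\xi_j\sigma_j=0$. By Fubini's theorem such triads form a null set, which we also discard.

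*Second case: $\tilde\sigma_j=c-\sigma_j$.* Then $(cA_0-2A_1)\sum e_j(c-2\sigma_j)=0$. Both the last sum and $C$ have isolated zeros. By continuity,
$$\int|\xi|^{-2i\tau}(\sigma-c/2)|\hat u_0|^2dk=0\quad\text{for all }\tau .$$
So $u_0$ is balanced, and $c=2P(u_0)/M(u_0)$.

Choose countably many $F$ that are dense in the maximum norm, and let $m_i$ be the corresponding functions (11). Set
$$J(\mathbf k)=\Big(\Omega,\big(\textstyle\sum_jm_i(k_j)\big)_{i\ge1}\Big).$$
We have shown that, off a null set, $J$ determines the triad up to permutation when $u_0$ is not balanced. When $u_0$ is balanced with $P(u_0)=0$, it does so up to permutation and $\mathbf k\mapsto\mathbf k^*$.

The integral in the hypothesis is twice the real part of the integral over $\{\Omega_1>0\}$, where $\chi$ is an arbitrary complex test function. For $\chi_0\in C_c^\infty(\{\Omega_1>0\})$, uniqueness of Fourier transforms shows that the image under $J$ of the measure $\chi_0(\Omega)V\,dk_1dk_2$ is zero.

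By Lusin's separation theorem [18, Theorem 14.7], disjoint analytic sets are separated by a Borel set. So every Borel set invariant under the relevant finite group is, up to a null set, the preimage under $J$ of a Borel set. Therefore $\chi_0V$ integrates to zero over all invariant sets, which proves the lemma. ∎

### Step 4. Nearest points

Let $S$ be the closure of $\Gamma u_0$ in $Y$. Then $S\subset\mathcal C(u_0)$ by Lemma 4.

For $q\in S$, the curve $t\mapsto e^{-im}\Phi_\chi^te^{im}q$ stays in $S$. Call its velocity at $t=0$ $X_{\chi,m}(q)$. If $\hat v=i\xi\hat n$, then (4) gives

$$\int\widehat{X_{\chi,m}(q)}\,\overline{\hat n}\,dk=-\frac13\int\chi(\Omega)e^{i\sum m(k_j)}V[v,q], \tag{13}$$

where $V[v,q]=\hat v_1\hat q_2\hat q_3+\hat q_1\hat v_2\hat q_3+\hat q_1\hat q_2\hat v_3$. We use three classical facts.

**(F1)** Let $Z=-Z$ have positive measure, and suppose almost every triad with $k_1,k_2\in Z$ has $k_3\in Z$. Then $Z$ has full measure. Indeed, $1_Z*1_Z>0$ near the origin. So $Z$ contains almost all of a disc centred there, then of twice that disc, and so on.

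**(F2)** Let $h$ be real and measurable with $\sum h(k_j)=0$ a.e. If $h$ is odd, this is Cauchy's equation, and $h$ is linear a.e. If $h$ is even, then $h(k_1+k_2)=h(k_1-k_2)$ a.e., so $h=0$ a.e. Likewise, a measurable unimodular solution of $h(k_1+k_2)=h(k_1)h(k_2)$ a.e. agrees a.e. with a character.

**(F3)** (Stechkin [19].) For a nonempty closed subset of a Hilbert space, the points having a nearest point in that subset contain a dense $G_\delta$ set.

**Lemma 6.** *(i) If $u_0$ is not balanced, then $S$ equals*
$$\Lambda=\{f\in Y:M(f)=M(u_0),\ P(f)=P(u_0)\}.$$
*(ii) If $u_0$ is even in $y$, then $S$ is the set of $f\in\Lambda$ that are even in $y$.*

*Proof.* In case (ii), $u_0$ is balanced with $P(u_0)=0$, and the functions (11) are even in $\eta$. So $\Gamma$ preserves evenness, and we replace $Y$ and $\Lambda$ by their even parts. In both cases $S\subset\Lambda$ is closed and nonempty.

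*Normal directions.* The functions $g\in Y$ with $\hat g\ne0$ a.e. form a dense $G_\delta$ set. Indeed, for each $j$, the condition that $\hat g$ vanishes on measure less than $1/j$ in the disc $|k|<j$ is open and dense. By (F3), a dense set of these $g$ have a nearest point $q\in S$.

For such a pair, $g-q$ is orthogonal in $Y$ to every $X_{\chi,m}(q)$. Put $\hat v=i\xi W(\hat g-\hat q)$. By (13) and Lemma 5, $V[v,q]=0$ a.e. In case (ii) this uses $V=V^*$.

Off $Z=\{\hat q\ne0\}$ we have $\hat v=i\xi W\hat g\ne0$. So almost no triad has $k_1,k_2\in Z$ and $k_3\notin Z$, and $Z$ has full measure by (F1). Dividing $V[v,q]=0$ by $\hat q_1\hat q_2\hat q_3$ and applying (F2) to the real and imaginary parts of $\hat v/\hat q$, we obtain

$$W(\hat g-\hat q)=(c_1+c_2\sigma)\hat q,\qquad c_1,c_2\in\mathbb R. \tag{14}$$

*$S$ is open in $\Lambda$.* Let $z\in\Lambda$ be close to a point $q_0\in S$, and put $\varrho=\operatorname{dist}_Y(z,S)$. Take $g\to z$ through points as above. Then $q$ is close to $q_0$.

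The functions $\hat q_0$ and $\sigma\hat q_0$ are linearly independent. So (14) gives $|c_1|+|c_2|\le C\|g-q\|_Y$, with $C$ depending only on $q_0$. As $z$ and $q$ have the same momenta,
$$|\langle g-q,z-q\rangle_Y|=\frac12\Big|\int(c_1+c_2\sigma)|\hat z-\hat q|^2dk\Big|\le C\|g-q\|_Y\|z-q\|_Y^2 .$$
In the limit, $\varrho^2\le C\varrho^3$. Hence $\varrho=0$ when $z$ is close enough to $q_0$.

*$\Lambda$ is connected.* In case (ii) it is a sphere. In case (i), let $f_0,f_1\in\Lambda$. Choose nonzero $g_\pm\in Y$ with spectra in $\{\pm(\sigma-P(u_0)/M(u_0))>1\}$, orthogonal to $f_0$ and $f_1$ for both quadratic forms $M$ and $P$. This imposes only four linear conditions on each. Some combination $f_2$ of $g_+$ and $g_-$ lies in $\Lambda$, and the arcs $f_j\cos t+f_2\sin t$ join $f_0$ and $f_1$ to $f_2$ within $\Lambda$.

Being open, closed and nonempty, $S$ equals $\Lambda$. ∎

## 3 Waves with a mirror symmetry

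*Proof of Theorem 1(b).* The necessary conditions were obtained in Step 1. Shears and translations commute with $G$ and are automorphisms of $E$ and $Y$. In describing $\mathcal C(u_0)$ we may therefore assume that $u_0$ is even in $y$.

By Lemmas 4 and 6(ii), $\mathcal C(u_0)$ contains every even $f\in Y$ with $M(f)=M(u_0)$. These are dense among the even $f\in E$ with the same $M$. Lemma 2 completes the proof. ∎

## 4 Waves without a mirror symmetry

The next lemma shows that a wave without symmetry can always be brought out of balance.

**Lemma 7.** *If $0\ne u_0\in Y$ has no mirror symmetry, then $\mathcal C(u_0)$ contains an element of $Y$ that is not balanced.*

*Proof.* After a shear we may assume $P(u_0)=0$. Suppose that every $w\in S$ is balanced, including $u_0$. We show that $u_0$ has a mirror symmetry.

Fix a bounded, strictly increasing function $f$. Then $\int f(|\xi|)\sigma|\hat w|^2dk=0$ on $S$. Differentiate this along the curves of Step 4. By (5), Lemma 5 applies to
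$$V=-i\Big(\sum f(|\xi_j|)\eta_j\Big)\hat w_1\hat w_2\hat w_3 .$$
The sum in brackets is nonzero a.e. and changes sign under reflection. Hence, for every $w\in S$,

$$\hat w(k_1)\hat w(k_2)\hat w(k_3)=\hat w(k_1^*)\hat w(k_2^*)\hat w(k_3^*)\quad\text{a.e.} \tag{15}$$

We claim that $\hat w\neq0$ a.e. for a dense set of $w\in S$. The Gaussian measure of $Z_w=\{\hat w\ne0\}$ is a lower semicontinuous function of $w$. By Baire's theorem it is continuous on a dense subset of $S$. Let $w$ be a point of continuity.

The Fourier transform of each $X_{\chi,m}(w)$ vanishes a.e. off $Z_w$. Otherwise the measure of the support would jump upwards along the corresponding curve.

Let $B$ be a closed disc in $\{\xi\ne0\}$, and let $\hat v$ be the indicator of $(B\cup-B)\setminus Z_w$. By (13) and Lemma 5, $V[v,w]+V[v,w]^*=0$ a.e. Now consider a triad with $k_1,k_2\in Z_w$, $k_3\in B\setminus Z_w$ and no $k_j^*$ in $B\cup-B$. On it, $V[v,w]=\hat w_1\hat w_2\ne0$ and $V[v,w]^*=0$. Such triads therefore form a null set.

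Countably many discs $B$ account in this way for almost all triads with $k_1,k_2\in Z_w$ and $k_3\notin Z_w$. So $Z_w$ has full measure by (F1), which proves the claim.

For such $w$, put $h(k)=\hat w(k^*)/\hat w(k)$. By (15), $h(k_1)h(k_2)h(k_3)=1$, and $h(-k)=\overline{h(k)}$. Applying (F2) first to $\log|h|$ and then to $h$ gives $h=e^{i(c_1\xi+c_2\eta)}$. Since $h(k)h(k^*)=1$, we have $c_1=0$. Thus $w$ is even about some line $y=y_w$.

Let such $w$ tend to $u_0$. The numbers $y_w$ stay bounded, for otherwise the reflections of $w$, which equal $w$, would tend weakly to zero along a subsequence. Hence $u_0$ is even about a limiting line, a contradiction. ∎

*Proof of Theorem 1(a).* Let $w\in\mathcal C(u_0)\cap Y$ be the element given by Lemma 7. It has the same momenta as $u_0$. Lemmas 4 and 6(i), applied to $w$, give $\Lambda\subset\mathcal C(w)\subset\mathcal C(u_0)$.

Now let $f\in E$ have these momenta. The differential of $(M,P)$ at $f$ is onto, so it is invertible on some two-dimensional subspace of the dense subspace $Y$. Approximate $f$ by elements of $Y$ and correct their momenta within this subspace, using the inverse function theorem. This shows that $f$ lies in the closure of $\Lambda$ in $E$.

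Lemma 2 and the conservation of $M$ and $P$ complete the proof. ∎

## 5 Multiple rogue wave solutions

Let $F(x,y)$ be a positive polynomial with leading part $(x^2+y^2)^{n(n+1)/2}$ such that $v=2(\ln F)_{xx}$ solves

$$v_{yy}+v_{xx}-(v^2)_{xx}-\tfrac13v_{xxxx}=0. \tag{16}$$

Such polynomials exist for every $n\ge1$. They have $2n-2$ real parameters besides translations, and some are even in $y$ [6, Theorems 1 and 2, Remarks 3 and 4].

For $\Theta\ne0$ and $c_1,c_2>0$, we call $R(x,y)=\Theta\,v(c_1x,c_2y)$ a *rogue profile of order $n$*. Substitution shows that $u=R(x-\omega(t),y)$ solves Eq. (1) when

$$\alpha=\frac{6c_1^2}{\Theta}\beta,\qquad\gamma=\frac{3c_1^4}{c_2^2}\beta,\qquad\omega'=3c_1^2\beta. \tag{17}$$

The nonsingular 1-, 3- and 6-rogue waves of [1] are of this form with $n=1,2,3$.

**Lemma 8.** *Every rogue profile $R$ lies in $\mathcal D$ and has $P(R)=0$.*

*Proof.* It suffices to treat $v$. Put $z=2(\ln F)_{xy}$, so that $z_x=v_y$. The derivatives of order $j$ of $v$ and $z$ are $O\big((1+|x|+|y|)^{-2-j}\big)$. Hence $v\in H^\infty\cap L^{4/3}$ and $z\in L^2$, so $v\in\mathcal D$.

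Integrating (16) in $x$ gives $z_y+v_x-(v^2)_x-\frac13v_{xxx}=0$. Multiply by $yv$ and integrate over the plane:
$$0=\iint yvz_y=-\iint vz-\iint yz_xz=-\iint vz .$$
The last integral is a constant multiple of $P(v)$. ∎

The first application starts from a given wave.

**Theorem 2.** *Let $u_0\in\mathcal D$ have no mirror symmetry, and let $P(u_0)=0$. Let $R_1,R_2,\dots$ be rogue profiles of arbitrary orders and parameters, with $M(R_j)=M(u_0)$. Let $0<t_1<t_2<\cdots\to\infty$ and $\varepsilon_j>0$. Then there are smooth $\alpha,\beta,\gamma$ on $[0,\infty)$ and a solution of Eq. (1) with*
$$u(0)=u_0,\qquad\|u(t_j)-R_j\|_E<\varepsilon_j\quad\text{for all }j .$$
*The same holds if $u_0\ne0$ and all the $R_j$ are even in $y$.*

*Proof.* Apply Theorem 1 and Lemma 8 successively on the intervals $[t_{j-1},t_j]$, with $t_0=0$. Each $u(t_j)$ lies in $\mathcal D$ and has the momenta of $u_0$. By Step 1, applied forwards and backwards in time, it has no mirror symmetry in the first case and is even in the second. The coefficients vanish near each $t_j$, so they join smoothly. ∎

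The condition $M(R_j)=M(u_0)$ only fixes $|\Theta|$. For example, one solution starts exactly as the 1-rogue wave and then takes the shapes of even 3-, 6-, 10-, 15-, … rogue waves, each to any prescribed uniform accuracy.

The second application keeps the rogue wave exact.

**Theorem 3.** *Let $R$ be a rogue profile of any order. Let $f_-,f_+\in E$ satisfy $M(f_\pm)=M(R)$ and $P(f_\pm)=0$, and share the mirror symmetry of $R$ if it has one. Let $\varepsilon,T,L>0$ and $\beta\in C_c^\infty(0,L)$, and define $\alpha,\gamma,\omega$ on $[0,L]$ by (17) with $\omega(0)=0$. Then the coefficients extend smoothly to $[-T,L+T]$ so that Eq. (1) has a solution with*
$$u=R(x-\omega(t),y)\quad\text{for }0\le t\le L,$$
$$\|u(-T)-f_-\|_E<\varepsilon,\qquad\|u(L+T)-f_+\|_E<\varepsilon .$$

*Proof.* Since $P(R)=0$, any mirror symmetry of $R$ has $c=0$ and survives translation in $x$. For $t\ge L$, apply Theorem 1 to $R(x-\omega(L),y)$ with target $f_+$.

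For $t\le0$, apply Theorem 1 to $R$ with target $f_-$ and reverse time. If $u$ solves Eq. (1), then $u(x,y,-t)$ solves it with coefficients $-\alpha(-t)$, $-\beta(-t)$, $-\gamma(-t)$. ∎

## 6 Conclusion

The multiple rogue waves of [1] have three fixed orders and exist for proportional coefficients. Once that restriction is removed, the two momenta and mirror symmetry are the only obstacles to carrying one wave of the vcKP equation close to another. Multiple rogue waves of every order can then be formed from a given wave and converted into one another. Each exact rogue wave can also be given any compatible past and future, up to an arbitrarily small error.

The targets are reached approximately. The coefficients used are large, oscillatory and sign-changing, and the proof gives neither a formula for them nor a bound on their size. It remains open which waves can be reached when the signs of $\alpha,\beta,\gamma$ are prescribed.
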